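\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\jn}{\jap{\nabla}}
\newcommand{\jt}{\jap{t}}
\newcommand{\js}{\jap{s}}
\newcommand{\jx}{\jap{x}}
\newcommand{\jxi}{\jap{\xi}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Short proofs for 1D KG equations with variable coefficients]{A short proof of the asymptotics for 1D Klein-Gordon equations with variable coefficient quadratic nonlinearities}
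\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindblad, L\"uhrmann, and Soffer showed that a localized quadratic nonlinearity can slow the decay of small one-dimensional Klein-Gordon waves by a logarithm along two rays. In the absence of this resonance they proved modified scattering, allowing also cubic terms. We give short, self-contained proofs of both theorems, under weaker hypotheses. In the resonant case a single contraction produces the solution together with its local asymptotics. In the non-resonant case the asymptotic ODE is derived only in a weak sense, by testing against free waves, and interpolation then gives uniform convergence. No multilinear stationary phase analysis and no cubic normal form are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns small real solutions of
\begin{equation}\label{eq:kg}
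 (\pt^2-\px^2+1)u=N(u):=\alpha(x)u^2+\beta_0u^3+\beta(x)u^3\quad\text{on }\R^{1+1},
\end{equation}
with $\beta_0\in\R$ and with real, spatially localized coefficients $\alpha$ and $\beta$. Their long-time behavior is the subject of the two main theorems of Lindblad-L\"uhrmann-Soffer~\cite{LLS}. Our purpose is to prove both theorems by simpler means. Beyond basic Fourier analysis, the only result that we quote is van der Corput's lemma.

\subsection{Motivation}

Nonlinearities of this shape appear when a scalar field equation such as the sine-Gordon equation is expanded about a kink. The model~\eqref{eq:kg} isolates two difficulties of that problem. Since free waves decay like $t^{-1/2}$, the term $\beta_0u^3$ is long-range. Since they decay no faster on bounded sets, the term $\alpha u^2$ contains a source of the form $\alpha(x)e^{2it}/t$, which resonates with the frequencies $\xi=\pm\sqrt3$. Both effects recur in the stability theory of kinks and solitons, so it is useful to have an elementary account of them in the model case.

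\subsection{Main results}

In terms of $v=\frac12(u-i\jn^{-1}\pt u)$, the Cauchy problem for~\eqref{eq:kg} reads
\begin{equation}\label{eq:v}
 (\pt-i\jn)v=\frac1{2i}\jn^{-1}N(u),\qquad u=v+\bar v,\qquad v(0)=v_0.
\end{equation}
For $|x|<t$ we write
\[
 \rho=(t^2-x^2)^{\frac12},\qquad \xi_0=-x/\rho .
\]
Constants may depend on the coefficients of the equation. The first theorem describes the effect of the resonance.

\begin{theorem}[Resonant Case]\label{thm:res}
Let $\jx^6\alpha\in H^1$ and $\beta_0=\beta=0$. There is $\varepsilon_0>0$ such that, whenever $\varepsilon:=\|\jx^2v_0\|_{H^2}\le\varepsilon_0$, the problem~\eqref{eq:v} has a unique solution $v\in C(\R;H^2)$, and
\begin{equation}\label{eq:logdecay}
 \|v(t)\|_{L^\infty}\lesssim\varepsilon\jt^{-\frac12}\log(1+\jt).
\end{equation}
There are $a_0=\hat v_0(0)+\cO(\varepsilon^2)$ and $\widehat V$ with $\|\widehat V\|_{L^2\cap L^\infty}\lesssim\varepsilon$ such that $v=v_{free}+v_{mod}$ for $t\ge1$, where
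\begin{align}
 v_{free}(t,x)&=t^{-\frac12}e^{i\frac\pi4}e^{i\rho}\,\widehat V(\xi_0)\one_{|x|<t}+\cO\bigl(\varepsilon t^{-\frac58}\bigr),\label{eq:vfree}\\
 v_{mod}(t)&=\frac{a_0^2}2\int_1^t\bigl(e^{i(t-s)\jn}\jn^{-1}\alpha\bigr)\frac{e^{2is}}s\ud s.\label{eq:vmod}
\end{align}
For each $\eta>0$,
\begin{equation}\label{eq:off}
 |v_{mod}(t,x)|\le C_\eta\,\varepsilon^2t^{-\frac12}\qquad\text{if }\ \Bigl|\frac{|x|}t-\frac{\sqrt3}2\Bigr|\ge\eta,
\end{equation}
whereas
\begin{equation}\label{eq:on}
 v_{mod}\Bigl(t,\pm\frac{\sqrt3}2t\Bigr)=\frac{a_0^2}{\sqrt8}e^{i\frac\pi4}e^{i\frac t2}\,\widehat\alpha(\mp\sqrt3)\frac{\log t}{t^{\frac12}}+\cO\bigl(\varepsilon^2t^{-\frac12}\bigr).
\end{equation}
If $\widehat\alpha$ is nonzero at $\sqrt3$ or at $-\sqrt3$, the logarithm in~\eqref{eq:logdecay} cannot be removed.
\end{theorem}

\begin{remark}
In~\cite{LLS} the hypotheses are $\jx^8\alpha\in H^3$ and smallness of $\|\jx^2v_0\|_{H^4}$, and the error in~\eqref{eq:vfree} is $\cO(\varepsilon t^{-5/8+})$. The amplitude $a_0$ is the same as there, namely the limit of $t^{1/2}e^{-it-i\pi/4}v(t,0)$.
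\end{remark}

The second theorem allows cubic terms when the resonance is absent.

\begin{theorem}[Non-Resonant Case]\label{thm:nonres}
Let $\jx^3\alpha\in H^1$, $\jx^2\beta\in H^1$, $\beta_0\in\R$, and $\widehat\alpha(\sqrt3)=\widehat\alpha(-\sqrt3)=0$. There is $\varepsilon_0>0$ such that, whenever $\varepsilon:=\|\jx v_0\|_{H^2}\le\varepsilon_0$, the problem~\eqref{eq:v} has a unique solution $v\in C(\R;H^2)$, and
\begin{equation}\label{eq:decay}
 \|v(t)\|_{L^\infty}\lesssim\varepsilon\jt^{-\frac12}.
\end{equation}
There is a unique $\widehat W$, with $\|\widehat W\|_{L^2\cap L^\infty}\lesssim\varepsilon$, such that for $t\ge1$ and $\nu=\frac1{100}$,
\begin{equation}\label{eq:modscat}
 v(t,x)=t^{-\frac12}e^{i\frac\pi4}e^{i\rho}e^{-i\frac{3\beta_0}2\jap{\xi_0}^{-1}|\widehat W(\xi_0)|^2\log t}\,\widehat W(\xi_0)\one_{|x|<t}+\cO\bigl(\varepsilon t^{-\frac12-\nu}\bigr).
\end{equation}
\end{theorem}

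\begin{remark}
The class of data is that of~\cite{LLS}, where $\jx^4\alpha\in H^2$ and $\jx^3\beta\in H^1$ are assumed. For both theorems, the statements for negative times follow from the symmetry $v(t)\mapsto\bar v(-t)$ of~\eqref{eq:v}. We therefore take $t\ge0$ throughout.
\end{remark}

\subsection{Related works}

The vector field method of Klainerman~\cite{Kl} and the normal form method of Shatah~\cite{Sh} underlie most of this subject. For constant coefficients in one dimension, modified scattering is due to Delort~\cite{De}, and other proofs were given by Lindblad-Soffer~\cite{LS05} and Hayashi-Naumkin~\cite{HN08,HN12}. Variable cubic coefficients were treated by Lindblad-Soffer~\cite{LS15}, Sterbenz~\cite{Ster}, and Lindblad-L\"uhrmann-Soffer~\cite{LLScubic}.

Apart from~\cite{LLS}, two papers are closest to this one. Lindblad-L\"uhrmann-Schlag-Soffer~\cite{LLSS} extended the resonant result to non-generic potentials. They use refined local decay estimates, in which the contribution of the threshold resonance is subtracted from the propagator. We borrow that idea, which is also central in Li-L\"uhrmann~\cite{LL}. L\"uhrmann-Schlag~\cite{LSch} developed the non-resonant argument into a proof of the asymptotic stability of the sine-Gordon kink under odd perturbations. Their Proposition~4.9 is a weighted estimate for localized sources, of the same kind as Lemma~\ref{lem:source}(i) below. We prove it by Kato's smoothing argument~\cite{Ka}, which Chen-Pusateri~\cite{CP} used for this purpose in the Schr\"odinger setting. For further developments with potentials and internal modes, see~\cite{GP,CL,CDKP}.

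Our treatment of the cubic term is related to the wave packet testing of Ifrim-Tataru~\cite{IT15,IT22}. It is also related to the pairing with free waves that Glassey~\cite{Gl} used to rule out linear scattering. The integrating factor is that of Hayashi-Naumkin~\cite{HN98}.

\subsection{Proof ideas}

\subsubsection{Resonant Case}
The proof in~\cite{LLS} first bootstraps local bounds for $v$, for three spatial derivatives, and for $\pt(e^{-it}v)$. A second argument then extracts the asymptotics of $v(t,0)$. The quantity $\pt(e^{-it}v)$ is used in~\cite{LLSS} as well. We instead build the asymptotics into the function space, and look for a solution that is locally of the form
\[
 v(t,x)=a\,e^{it}(1-it)^{-\frac12}+\cO(t^{-1+}),\qquad a\in\C .
\]
Up to an integrable error, $u^2$ is then explicit and has the time frequencies $0,\pm2$. None of these equals the threshold frequency $1$, so the Duhamel integral is again of the above form. This closes a contraction with no time derivative of $v$ and no frequency decomposition.

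For $v_{mod}$, we subtract the constant $\frac12\log t$ from the multiplier $\int_1^te^{is(2-\jxi)}\frac{\ud s}s$ near $\xi=\pm\sqrt3$. One integration by parts then gives~\eqref{eq:off} and~\eqref{eq:on} together.

\subsubsection{Non-Resonant Case}
For the slow growth of the weighted norm of the profile $f=e^{-it\jn}v$, we follow~\cite{LLS}. We freeze $u$ at $x=0$ in the quadratic term, integrate by parts in time, and apply the Lorentz boost to the cubic term.

The longest part of their proof is the derivation of an ODE for $\hat f(t,\xi)$ with errors uniform in $\xi$. It uses two-dimensional stationary phase, dyadic decompositions, and pseudo-product estimates, and a further integration by parts in time removes the oscillatory cubic terms. Our main observation is that a weak form of this ODE suffices. The pairing of $\pt f$ with a test function is the integral in $x$ of $N(u)$ against a free wave, and the linear asymptotics evaluate it. In this pairing the localized terms and the oscillatory cubic terms are $\cO(t^{-3/2+})$ as they stand. Taking an increment of the phase-corrected profile as the test function gives convergence in $L^2$ at a polynomial rate. Interpolation with the weighted norm makes the convergence uniform.

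\section{Preliminaries}

\subsection{Notation and conventions}

We write $\jx=(1+x^2)^{1/2}$, $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f\ud x$, and $(f,g)=\int f\bar g\ud x$. The multiplier with symbol $\sigma(\xi)$ is $\sigma(D)$, and $\jn$ has symbol $\jxi$. We fix $\delta=10^{-3}$ and use the norms
\[
 \|f\|_X=\|\jxi^2\hat f\|_{H^1}\simeq\|\jx f\|_{H^2},\qquad
 \|F\|_Y=\|\jn^{-1}F\|_X\simeq\|\jx F\|_{H^1},
\]
\[
 \|f\|_S=\|\jxi^{\frac32}\hat f\|_{L^2\cap L^\infty},\qquad
 \|f\|_E=\sup_x\,\jx^{-2}\bigl(|f(x)|+|f'(x)|\bigr)\quad(f\in C^1).
\]
By Cauchy-Schwarz, the $W^{1,1}$ norm of $\jxi^3|\hat f|^2$ is $\lesssim\|\jxi\hat f\|_{L^2}\|f\|_X\le\|f\|_{L^2}^{1/2}\|f\|_X^{3/2}$. Hence
\begin{equation}\label{eq:interp}
 \|f\|_S\lesssim\|f\|_{L^2}^{\frac14}\|f\|_X^{\frac34}\le\|f\|_X.
\end{equation}
The product rule and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{eq:mult}
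 \|\sigma(D)f\|_X\lesssim\bigl(\|\sigma\|_{L^\infty}+\|\sigma'\|_{L^2+L^\infty}\bigr)\|f\|_X,\qquad\text{so}\qquad\|e^{\pm it\jn}f\|_X\lesssim\jt\|f\|_X.
\end{equation}
If $h(\zeta)=0$, then $h(\xi)/(\xi-\zeta)=\int_0^1h'(\zeta+\tau(\xi-\zeta))\ud\tau$, and Minkowski's inequality gives
\begin{equation}\label{eq:div}
 \|h/(\xi-\zeta)\|_{H^1}\lesssim\|h\|_{H^2}.
\end{equation}

In terms of the profile $f(t)=e^{-it\jn}v(t)$, the problem~\eqref{eq:v} is
\begin{equation}\label{eq:duh}
 f=v_0+\cD[N(u)],\qquad \cD[F](t):=\frac1{2i}\int_0^te^{-is\jn}\jn^{-1}F(s)\ud s.
\end{equation}
The map $v\mapsto\jn^{-1}N(v+\bar v)$ is Lipschitz on bounded subsets of $H^2$ and of $X$. Solutions are therefore unique in $C_tH^2$. For $v_0\in X$, Picard iteration gives a local solution with $f\in C^1_tX$, which continues as long as $\|f(t)\|_X$ stays bounded.

\subsection{Decay estimates}

The first lemma is classical. With the exponent $\frac58$ in place of $\frac9{14}$ it is in~\cite{HN12}. We include a proof.

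\begin{lemma}\label{lem:asym}
For $t\ge1$ and $x\in\R$,
\begin{equation}\label{eq:asym}
 (e^{it\jn}f)(x)=t^{-\frac12}e^{i\frac\pi4}e^{i\rho}\jap{\xi_0}^{\frac32}\hat f(\xi_0)\one_{|x|<t}+\cO\bigl(t^{-\frac9{14}}\|f\|_X\bigr).
\end{equation}
Consequently, for $t\ge0$,
\begin{equation}\label{eq:disp}
 \|e^{it\jn}f\|_{L^\infty}\lesssim\jt^{-\frac12}\|f\|_S+\jt^{-\frac9{14}}\|f\|_X\lesssim\jt^{-\frac12}\|f\|_X.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\hat f\in C_c^\infty$ and $\|f\|_X=1$. Put $\phi(\xi)=x\xi+t\jxi$ and $\Lambda=t^{3/7}$, and note that $\jap{\xi_0}=t/\rho$.

Suppose first that $|x|<t$ and $t/\rho\le2\Lambda$. Substitute
\[
 \xi=\sinh y,\qquad \xi_0=\sinh y_0,\qquad z=2\sinh\tfrac{y-y_0}2,\qquad c=\tfrac{\mathrm dz}{\mathrm dy}=\cosh\tfrac{y-y_0}2 .
\]
Then $\phi=\rho\cosh(y-y_0)=\rho+\rho z^2/2$. Also $\hat f\ud\xi=A(z)\ud z$, where $A=g/c$ and $g(y)=\jxi\hat f(\xi)$. Since $\cosh y_0\le2\cosh(y-y_0)\cosh y\le4c^2\cosh y$,
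\[
 \|A'\|_{L^2_z}^2\lesssim\int(|g|^2+|g'|^2)\,c^{-3}\ud y\lesssim\frac1{\cosh y_0}\int(|g|^2+|g'|^2)\cosh y\ud y\lesssim\frac\rho t.
\]
By the Fresnel integral,
\[
 (e^{it\jn}f)(x)=\frac{e^{i\rho}}{\sqrt{2\pi}}\int e^{i\rho z^2/2}A(z)\ud z=\frac{e^{i\rho+i\pi/4}}{\sqrt{2\pi\rho}}\int e^{-ik^2/(2\rho)}\hat A(k)\ud k.
\]
Replacing the last exponential by $1$ gives the main term of~\eqref{eq:asym}. The function $(e^{-ik^2/(2\rho)}-1)/k$ has $L^2$ norm $C\rho^{-1/4}$. So the error is $\lesssim\rho^{-3/4}\|A'\|_{L^2}\lesssim t^{-1/2}\rho^{-1/4}\lesssim t^{-9/14}$.

In the remaining case $|x|/t\ge1-\frac14\Lambda^{-2}$, and the main term is $\cO(t^{-1/2}\Lambda^{-1/2})=\cO(t^{-5/7})$. The frequencies $\jxi\ge\Lambda$ contribute $\cO(\Lambda^{-3/2})=\cO(t^{-9/14})$ to $\int e^{i\phi}\hat f\ud\xi$, by Cauchy-Schwarz. For $\jxi\le\Lambda$ we have $|\phi'|\ge\frac14t\jxi^{-2}$, because $1-|\xi|/\jxi\ge\frac12\jxi^{-2}$. As $\phi''=t\jxi^{-3}$, an integration by parts bounds the contribution of these frequencies by
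\[
 \frac Ct\Bigl(\|\jxi^2\hat f\|_{L^\infty}+\int_{\jxi\le\Lambda}\bigl(\jxi^2|\hat f'|+\jxi|\hat f|\bigr)\ud\xi\Bigr)\lesssim\frac{\Lambda^{1/2}}t=t^{-\frac{11}{14}}.
\]
This proves~\eqref{eq:asym}. For $t\le1$, the bound~\eqref{eq:disp} is Sobolev's inequality.
\end{proof}

All the local decay that we need comes from the following identity, which is immediate on the Fourier side:
\begin{equation}\label{eq:boost}
 (t\px+ix\jn)e^{it\jn}f=e^{it\jn}(ix\jn f).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\kappa(t)=e^{it}(1-it)^{-1/2}$. For $t\ge0$,
\begin{align}
 |\px e^{it\jn}f(x)|&\lesssim\jx\jt^{-1}\|f\|_X,\label{eq:loc1}\\
 \|e^{it\jn}f-\kappa(t)\hat f(0)\|_E&\lesssim\jt^{-1}\|\jx^2f\|_{H^2}.\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
The free evolutions of $\px f$, $\jn f$, and $x\jn f$ are bounded in $H^1\subset L^\infty$ by $C\|f\|_X$. This gives~\eqref{eq:loc1}, directly for $t\le1$ and through~\eqref{eq:boost} for $t\ge1$.

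Let $z(\xi)$ be the variable of the previous proof with $y_0=0$, so that $\jxi=1+z^2/2$. Define a Schwartz function $m$ by $\hat m=e^{-z^2/2}\,\mathrm dz/\mathrm d\xi$. Then $\hat m(0)=1$, and a Gaussian integral gives $(e^{it\jn}m)(0)=\kappa(t)$. By~\eqref{eq:div} we can write $f=\hat f(0)m+\px g$ with $\|g\|_X\lesssim\|\jx^2f\|_{H^2}$. Thus
\[
 e^{it\jn}f(x)-\kappa(t)\hat f(0)=\px e^{it\jn}g(x)+\hat f(0)\int_0^x\partial_ye^{it\jn}m(y)\ud y.
\]
Applying~\eqref{eq:loc1} to $g$ and $m$, and to $f$ for the derivative, we obtain~\eqref{eq:loc2}.
\end{proof}

\subsection{Harmonic analysis tools}

We use van der Corput's lemma~\cite[Ch.~VIII, \S1.2]{Stein} in the following form. If $\phi$ is real and smooth on a bounded open interval $I$, and $|\phi''|\ge\lambda>0$ there, then
\begin{equation}\label{eq:vdc}
 \Bigl|\int_Ie^{i\phi}A\ud x\Bigr|\lesssim\lambda^{-\frac12}\bigl(\|A\|_{L^\infty(I)}+\|A'\|_{L^1(I)}\bigr).
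\end{equation}
The next lemma handles localized sources in both theorems. Case (ii) is the quadratic normal form of~\cite{LLS}.

\begin{lemma}\label{lem:source}
Suppose that on $[0,T]$ one of the following holds.
\begin{itemize}
\item[(i)] $\|F(s)\|_Y\le K\js^{-3/2+\delta}$.
\item[(ii)] $F(s)=e^{i\omega s}p(s)\alpha$, where $\jx^3\alpha\in H^1$, $|p(s)|\le K\js^{-1}$, and $|p'(s)|\le K\js^{-3/2+\delta}$. Moreover, either $\omega\in\{0,-2\}$, or $\omega=2$ and $\widehat\alpha(\pm\sqrt3)=0$.
\end{itemize}
Then for $0\le t\le t'\le T$,
\[
 \|\cD[F](t)\|_X\lesssim K\jt^\delta,\qquad\|\cD[F](t')-\cD[F](t)\|_S\lesssim K\jt^{-\frac12+\delta}.
\]
\end{lemma}

\begin{proof}
(i) The second bound follows from~\eqref{eq:interp}, since the free flow preserves the $S$ norm. For the first, let $h=\jn F$, so that $\|\hat h\|_{H^1}=\|\jx h\|_{L^2}=\|F\|_Y$. We must estimate $\int_0^te^{-is\jxi}\hat h(s,\xi)\ud s$ in $H^1_\xi$. Everything is bounded by $\int_0^t\|F\|_Y\ud s\lesssim K$, except for the term in which $\partial_\xi$ falls on the exponential. For that term we use Minkowski's inequality in $x$. We then substitute $\lambda=\jxi$ on each half-line, where $\xi^2\jxi^{-2}|\mathrm d\xi|\le|\mathrm d\lambda|$, and use Plancherel's theorem in $s$:
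\begin{align*}
 \Bigl\|\frac\xi\jxi\int_0^te^{-is\jxi}s\,\hat h(s,\xi)\ud s\Bigr\|_{L^2_\xi}
 &\lesssim\int_\R\Bigl\|\int_0^te^{-is\lambda}s\,h(s,x)\ud s\Bigr\|_{L^2_\lambda}\ud x
 \lesssim\int_\R\|s\,h(s,x)\|_{L^2_s(0,t)}\ud x\\
 &\lesssim\Bigl(\int_0^ts^2\|F(s)\|_Y^2\ud s\Bigr)^{\frac12}\lesssim K\jt^\delta.
\end{align*}

(ii) The function $\alpha_\omega=(\omega-\jn)^{-1}\alpha$ belongs to $Y$. This follows from~\eqref{eq:mult}, together with~\eqref{eq:div} near the simple zeros $\pm\sqrt3$ of $2-\jxi$ when $\omega=2$. Integration by parts gives
\[
 \cD[F](t)=-\frac12\Bigl[p(s)e^{is(\omega-\jn)}\jn^{-1}\alpha_\omega\Bigr]_{s=0}^{s=t}+i\,\cD\bigl[e^{i\omega s}p'(s)\alpha_\omega\bigr](t).
\]
The expression in the first bracket is $\cO(K)$ in $X$ by~\eqref{eq:mult}, and it is $\cO(K\js^{-1})$ in $S$. Case (i) applies to the last term.
\end{proof}

\section{Resonant Case}

In this section the hypotheses of Theorem~\ref{thm:res} are in force. They imply
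\begin{equation}\label{eq:prod}
 \|\jx^2\alpha g_1g_2\|_{H^1}\lesssim\|g_1\|_E\|g_2\|_E.
\end{equation}

\subsection{Local decay and asymptotics at the origin}

Let $\cB$ be the Banach space of functions $v(t,x)=a\kappa(t)+r(t,x)$, with $a\in\C$ and $r\in C([0,\infty);E)$, for which
\[
 \|v\|_\cB:=|a|+\sup_{t\ge0}\,\jt^{1-\delta}\|r(t)\|_E<\infty.
\]
The amplitude $a$ is determined by $v$, because $|\kappa(t)|=\jt^{-1/2}$.

Let $v_1,v_2\in\cB$ have amplitudes $a_1,a_2$, and put $u_j=2\Re v_j$ and $K=\|v_1\|_\cB\|v_2\|_\cB$. Multiplying out and using~\eqref{eq:prod}, we get
\begin{equation}\label{eq:expand}
 \alpha u_1u_2=\sum_{\omega=0,\pm2}e^{i\omega s}p_\omega(s)\,\alpha+R(s),\qquad\|\jx^2R(s)\|_{H^1}\lesssim K\js^{-\frac32+\delta},
\end{equation}
where
\[
 p_2(s)=\overline{p_{-2}(s)}=\frac{a_1a_2}{1-is},\qquad p_0(s)=\frac{2\Re(a_1\bar a_2)}{\js}.
\]
Note that $|p_\omega|\lesssim K\js^{-1}$ and $|p_\omega'|\lesssim K\js^{-2}$.

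\begin{proposition}\label{prop:contraction}
For small $\varepsilon$, the solution of~\eqref{eq:v} exists for all $t\ge0$ and satisfies $\|v\|_\cB\lesssim\varepsilon$. Its amplitude is $a_0=\hat v_0(0)+\cO(\varepsilon^2)$.
\end{proposition}

\begin{proof}
The equation is $v=e^{it\jn}v_0+Q(v,v)$, where $Q(v_1,v_2)=e^{it\jn}\cD[\alpha u_1u_2]$ is real bilinear. By~\eqref{eq:loc2}, the free wave has norm $\cO(\varepsilon)$ in $\cB$ and amplitude $\hat v_0(0)$. It suffices to show that $Q$ is bounded on $\cB$. The contraction principle then gives a fixed point with the stated properties, and this lies in $C_tX$ by~\eqref{eq:duh} and~\eqref{eq:prod}.

Normalize $K=1$ and put $F=\alpha u_1u_2$, so that $\|\jx^2F(s)\|_{H^1}\lesssim\js^{-1}$. The function $Q(v_1,v_2)$ is continuous in time with values in $H^2\subset E$. With $k(t)=(1-it)^{-1/2}$, the estimate~\eqref{eq:loc2} yields
\begin{equation}\label{eq:scalar}
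 \Bigl\|Q(v_1,v_2)(t)-\frac{e^{it}}{2i}\int_0^tk(t-s)\,e^{-is}\hat F(s,0)\ud s\Bigr\|_E\lesssim\int_0^t\frac{\ud s}{\jap{t-s}\js}\lesssim\jt^{-1+\delta}.
\end{equation}
No frequency $\omega$ in~\eqref{eq:expand} equals $1$. Hence $e^{-is}\hat F(s,0)=P'(s)+n(s)$, where
\[
 P(s)=\widehat\alpha(0)\sum_{\omega=0,\pm2}\frac{e^{i(\omega-1)s}p_\omega(s)}{i(\omega-1)}=\cO(\js^{-1}),\qquad n(s)=\cO(\js^{-\frac32+\delta}).
\]
Integrating by parts, we find that the integral on the left of~\eqref{eq:scalar} equals
\[
 k(t)\Bigl(\int_0^\infty n\ud s-P(0)\Bigr)+P(t)+\int_0^tk'(t-s)P(s)\ud s+\int_0^t\bigl(k(t-s)-k(t)\bigr)n(s)\ud s-k(t)\int_t^\infty n\ud s.
\]
The first term is a bounded multiple of $k(t)$, and it supplies the amplitude of $Q(v_1,v_2)$. We have $|k'(t)|\lesssim\jt^{-3/2}$, and hence $|k(t-s)-k(t)|\lesssim s\jt^{-1}\jap{t-s}^{-1/2}$ for $0\le s\le t$. So the other four terms are $\cO(\jt^{-1+\delta})$, and $\|Q(v_1,v_2)\|_\cB\lesssim1$.
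\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}

By Proposition~\ref{prop:contraction}, the expansion~\eqref{eq:expand} holds for $\alpha u^2$ with $K\lesssim\varepsilon^2$. Therefore~\eqref{eq:disp} gives
\[
 \|v(t)\|_{L^\infty}\lesssim\varepsilon\jt^{-\frac12}+\varepsilon^2\int_0^t\jap{t-s}^{-\frac12}\js^{-1}\ud s,
\]
which implies~\eqref{eq:logdecay}. Define $v_{mod}$ by~\eqref{eq:vmod} and set $v_{free}=v-v_{mod}$.

\medskip
\noindent\underline{\it Asymptotics of $v_{free}$.}
The profile of $v_{free}$ is
\[
 g=v_0+\cD\bigl[\alpha u^2-ia_0^2\,s^{-1}\one_{s\ge1}\,e^{2is}\alpha\bigr].
\]
Since $p_2(s)=ia_0^2s^{-1}\one_{s\ge1}+\cO(\varepsilon^2\js^{-2})$, the source consists of one term of type (i) in Lemma~\ref{lem:source} and two terms of type (ii), with $\omega=0$ and $\omega=-2$. Hence $\|g(t)\|_X\lesssim\varepsilon t^\delta$. Moreover, $\jxi^{3/2}\hat g(t)$ converges in $L^2\cap L^\infty$, at the rate $\varepsilon^2t^{-1/2+\delta}$, to a limit $\widehat V$ of norm $\cO(\varepsilon)$. Now~\eqref{eq:vfree} follows from~\eqref{eq:asym}, because $\frac9{14}-\delta>\frac58$.

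\medskip
\noindent\underline{\it Asymptotics of $v_{mod}$.}
With $\phi=x\xi+t\jxi$ and $\mu=2-\jxi$, we have $v_{mod}(t,x)=\frac12a_0^2\,I[q]$, where
\[
 I[\sigma]=\frac1{\sqrt{2\pi}}\int e^{i\phi}\jxi^{-1}\widehat\alpha(\xi)\,\sigma\ud\xi,\qquad q=\int_1^t\frac{e^{is\mu}}s\ud s.
\]
The integral $\partial_\mu q$ is explicit, and $q$ can be integrated by parts. This gives $|q|,|\partial_\mu q|\le2/|\mu|$. For $|\mu|\le1$, splitting the integral at $s_1=\min(t,|\mu|^{-1})$ gives $q=\log s_1+\cO(1)$. So $\tilde q=q-\frac12\log t$ satisfies
\begin{equation}\label{eq:qtilde}
 |\tilde q|+|\mu\,\partial_\mu\tilde q|\lesssim1+\bigl|\log(t^{\frac12}|\mu|)\bigr|,\qquad0<|\mu|\le1.
\end{equation}
Choose an even $\chi\in C_c^\infty$ that equals $1$ near $\pm\sqrt3$ and is supported where $|\mu|\le\frac12$ and $\bigl||\xi|/\jxi-\frac{\sqrt3}2\bigr|\le\frac\eta2$. Constants may now depend on $\eta$; for~\eqref{eq:on} take $\eta=1$. We decompose
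\begin{equation}\label{eq:three}
 I[q]=\tfrac12\log t\;I[\chi]+I[(1-\chi)q]+I[\chi\tilde q].
\end{equation}
The symbol $(1-\chi)q$ and its derivative are bounded uniformly in $t$. So the second term is $\cO(t^{-1/2})$ by~\eqref{eq:mult} and~\eqref{eq:disp}.

Let $x$ be as in either~\eqref{eq:off} or~\eqref{eq:on}. In both cases, on the support of $\chi$,
\[
 |\phi'|\ge t\,\Bigl|\frac{|x|}t-\frac{|\xi|}{\jxi}\Bigr|\gtrsim t|\mu|,\qquad|\phi''|\le t,\qquad|\partial_\xi\mu|\simeq1.
\]
In $I[\chi\tilde q]$ we take absolute values where $|\mu|\le t^{-1/2}$, and integrate by parts once elsewhere. The boundary terms are $\cO(t^{-1/2})$. Since $\widehat\alpha\in C^1$, the bound~\eqref{eq:qtilde} gives
\[
 |I[\chi\tilde q]|\lesssim t^{-\frac12}+\int_0^\infty\bigl(1+|\log(t^{\frac12}\mu)|\bigr)\min\Bigl(1,\frac1{t\mu^2}\Bigr)\ud\mu\lesssim t^{-\frac12}.
\]
Applying~\eqref{eq:asym} to the first term of~\eqref{eq:three}, we conclude that
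\[
 v_{mod}(t,x)=\frac{a_0^2}4\,\frac{\log t}{t^{\frac12}}\,e^{i\frac\pi4}e^{i\rho}\jap{\xi_0}^{\frac12}\chi(\xi_0)\widehat\alpha(\xi_0)\one_{|x|<t}+\cO\bigl(\varepsilon^2t^{-\frac12}\bigr).
\]
As $|\xi_0|/\jap{\xi_0}=|x|/t$, the main term vanishes in the region~\eqref{eq:off}. For $x=\pm\frac{\sqrt3}2t$ we have $\rho=\frac t2$ and $\xi_0=\mp\sqrt3$, which gives~\eqref{eq:on}.

Finally, $a_0\ne0$ when $v_0$ is a small nonzero multiple of a fixed Schwartz function with nonzero integral. For such data and resonant $\alpha$, the formulas~\eqref{eq:vfree} and~\eqref{eq:on} show that the rate in~\eqref{eq:logdecay} is attained. \qed

\section{Non-Resonant Case}

We now assume the hypotheses of Theorem~\ref{thm:nonres}. For a solution on $[0,T]$ with profile $f$, let
\[
 M=M(T):=\sup_{0\le t\le T}\bigl(\jt^{-\delta}\|f(t)\|_X+\|f(t)\|_S\bigr).
\]
In the next two subsections we suppose that $M\le1$ and $0\le t\le T$. By~\eqref{eq:disp} and~\eqref{eq:loc1},
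\begin{equation}\label{eq:apriori}
 |v(t,x)|\lesssim M\jt^{-\frac12},\qquad|\px v(t,x)|\lesssim M\jx\jt^{-1+\delta}.
\end{equation}

\subsection{Normal form and energy estimates}

\begin{proposition}\label{prop:energy}
We have $\|f(t)\|_X\lesssim\varepsilon+M^2\jt^\delta$.
\end{proposition}

\begin{proof}
In~\eqref{eq:duh} we split
\[
 N(u)=\bigl[\alpha\bigl(u^2-u(t,0)^2\bigr)+\beta u^3\bigr]+\alpha\,u(t,0)^2+\beta_0u^3.
\]
By~\eqref{eq:apriori}, the function $u^2-u(t,0)^2$ and its $x$-derivative are $\cO(M^2\jx^2\jt^{-3/2+\delta})$, while $u^3$ and its $x$-derivative are $\cO(M^3\jx\jt^{-3/2})$. Thus Lemma~\ref{lem:source}(i) applies to the bracket with $K\lesssim M^2$.

For the second term, put $b(t)=e^{-it}v(t,0)$. Then $u(t,0)^2=e^{2it}b^2+2|b|^2+e^{-2it}\bar b^2$, and
\[
 e^{it}b'(t)=\Bigl(i(\jn-1)v+\frac1{2i}\jn^{-1}N(u)\Bigr)(t,0).
\]
We have $\jn-1=\px\,\sigma(D)$ with $\sigma(\xi)=-i\xi/(1+\jxi)$, and $\sigma(D)$ is bounded on $X$. So~\eqref{eq:loc1} and Sobolev's inequality give
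\[
 |b'(t)|\lesssim\jt^{-1}\|f(t)\|_X+\|N(u(t))\|_{L^2}\lesssim M\jt^{-1+\delta}.
\]
Since also $|b|\lesssim M\jt^{-1/2}$, Lemma~\ref{lem:source}(ii) applies to all three parts of $\alpha\,u(t,0)^2$ with $K\lesssim M^2$. This is the only use of the non-resonance condition.

For the last term let $F=u^3$ and $Z=t\px+x\pt$. Direct differentiation shows that
\[
 \jxi\partial_\xi\bigl(e^{-it\jxi}\hat F\bigr)=\pt\bigl(e^{-it\jxi}\widehat{xF}\bigr)-e^{-it\jxi}\widehat{ZF}.
\]
Integrating in time, we obtain
\begin{equation}\label{eq:cubicenergy}
 \|\cD[F](t)\|_X\lesssim\|xF(0)\|_{L^2}+\|xF(t)\|_{L^2}+\int_0^t\bigl(\|F\|_{H^1}+\|ZF\|_{L^2}\bigr)\ud s.
\end{equation}
As $N(u)$ is real, $\pt u=2\Re(i\jn v)$, and so $Zu=2\Re\bigl((t\px+ix\jn)v\bigr)$. By~\eqref{eq:boost} and~\eqref{eq:mult},
\[
 \|u\|_{H^1}+\|Zu\|_{L^2}+\jt^{-1}\|xu\|_{L^2}\lesssim\|f(t)\|_X\le M\jt^\delta.
\]
Since $ZF=3u^2Zu$ and $u^2\lesssim M^2\jt^{-1}$, the right side of~\eqref{eq:cubicenergy} is $\lesssim M^3\jt^\delta$.
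\end{proof}

\subsection{$L^\infty_\xi$ control of the profile}

For $t\ge1$ define the phase-corrected profile $w$ by
\[
 \hat w=e^{iB}\hat f,\qquad B(t,\xi)=\frac{3\beta_0}{2\jxi}\int_1^t|G(s,\xi)|^2\frac{\ud s}s,\qquad G=\jxi^{\frac32}\hat f.
\]
The phase $B$ is real, so $\|w(t)\|_S=\|f(t)\|_S$.

\begin{proposition}\label{prop:cauchy}
For $1\le t\le t'\le T$ we have $\|w(t')-w(t)\|_S\lesssim M^{\frac98}t^{-\nu}$.
\end{proposition}

The proof rests on a statement about free waves at one fixed time.

\begin{lemma}\label{lem:weak}
Let $f,\psi\in X$ and $t\ge1$. With $u=2\Re(e^{it\jn}f)$ and $G=\jxi^{3/2}\hat f$,
\[
 \bigl(u^3,e^{it\jn}\psi\bigr)=\frac3t\int|G|^2\hat f\,\overline{\hat\psi}\ud\xi+\cO\bigl(t^{-\frac87}\|f\|_X^3\|\psi\|_X\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
For $\psi\in X$ we have $(\pt f,\psi)=\frac1{2i}(N(u),e^{it\jn}\jn^{-1}\psi)$. Since $\alpha,\beta\in L^1$, the terms $\alpha u^2+\beta u^3$ contribute $\cO(M^2t^{-3/2}\|\psi\|_X)$, by~\eqref{eq:disp} and~\eqref{eq:apriori}. Lemma~\ref{lem:weak} evaluates the contribution of $\beta_0u^3$. We arrive at the weak form of the asymptotic ODE:
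\begin{equation}\label{eq:weakode}
 \Bigl|\int\bigl(\pt\hat f+i(\pt B)\hat f\bigr)\overline{\hat\psi}\ud\xi\Bigr|\lesssim M^2t^{-\frac87+3\delta}\|\psi\|_X.
\end{equation}
Next, $\|\partial_\xi B(t)\|_{L^2}\lesssim\int_1^t\|G\|_{L^\infty}\|G\|_{H^1}\frac{\ud s}s\lesssim t^\delta$. By~\eqref{eq:mult}, the multipliers $e^{\pm iB(t,D)}$ have norm $\lesssim t^\delta$ on $X$. Using this, and replacing $\hat\psi$ by $e^{-iB}\hat\psi$ in~\eqref{eq:weakode}, we get
\[
 \|w(t)\|_X\lesssim Mt^{2\delta},\qquad|(\pt w(t),\psi)|\lesssim M^2t^{-\frac87+4\delta}\|\psi\|_X.
\]
Suppose that $t'\le2t$, and choose $\psi=w(t')-w(t)$. Then $\|\psi\|_X\lesssim Mt^{2\delta}$ and
\[
 \|\psi\|_{L^2}^2=\int_t^{t'}(\partial_sw(s),\psi)\ud s\lesssim M^3t^{-\frac17+6\delta}.
\]
By~\eqref{eq:interp}, $\|\psi\|_S\lesssim M^{\frac98}t^{-\frac1{56}+\frac94\delta}\le M^{\frac98}t^{-\nu}$. The general case follows by summing over the intervals $[2^jt,2^{j+1}t]\cap[t,t']$.
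\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Normalize $\|f\|_X=\|\psi\|_X=1$. On $|x|\ge t$, both $u$ and $e^{it\jn}\psi$ are $\cO(t^{-9/14})$ by~\eqref{eq:asym}. Since $\|u\|_{L^2}\lesssim1$, this region contributes $\cO(t^{-9/7})$.

On $|x|<t$ we replace all four factors by their main terms from~\eqref{eq:asym}. The error is $\cO(t\cdot t^{-3/2}\cdot t^{-9/14})=\cO(t^{-8/7})$. With $\vartheta=\rho+\frac\pi4$ and $\Psi=\jxi^{3/2}\hat\psi$, what remains is
\[
 \frac1{t^2}\int_{-t}^t\bigl(e^{2i\vartheta}G^3+3|G|^2G+3e^{-2i\vartheta}|G|^2\overline G+e^{-4i\vartheta}\overline G^3\bigr)\overline\Psi\ud x,
\]
where $G$ and $\Psi$ are evaluated at $\xi_0$. The map $x\mapsto\xi_0$ is a monotone bijection from $(-t,t)$ to $\R$, with $|\mathrm dx|=t\jap{\xi_0}^{-3}|\mathrm d\xi_0|$. So the non-oscillating term is exactly the asserted main term.

In each of the other three terms, the amplitude is a product of four functions bounded in $H^1_\xi$. Its supremum and its total variation are therefore $\cO(1)$, in $\xi_0$ and hence in $x$. Since $|\px^2\vartheta|=t^2/\rho^3\ge1/t$, the estimate~\eqref{eq:vdc} bounds these terms by $Ct^{-2}t^{1/2}$.
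\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonres}}

Proposition~\ref{prop:energy} and~\eqref{eq:interp} give $\|f(t)\|_S\lesssim\varepsilon+M^2$ for $t\le1$. Proposition~\ref{prop:cauchy} then gives $\|f(t)\|_S\lesssim\varepsilon+M^{9/8}$ for $1\le t\le T$. Hence
\[
 M(T)\le1\quad\Longrightarrow\quad M(T)\lesssim\varepsilon+M(T)^{\frac98}.
\]
The function $M$ is continuous and $M(0)\lesssim\varepsilon$. For small $\varepsilon$ it follows that $M(T)\lesssim\varepsilon$ on the whole interval of existence. So the solution is global, and~\eqref{eq:apriori} gives~\eqref{eq:decay}.

By Proposition~\ref{prop:cauchy}, $e^{iB}G=G_\infty+\cO(\varepsilon t^{-\nu})$ in $L^2\cap L^\infty$, for some $G_\infty$ of norm $\cO(\varepsilon)$. In particular $|G|^2=|G_\infty|^2+\cO(\varepsilon^2t^{-\nu})$ uniformly in $\xi$. Therefore
\[
 B(t,\xi)=\frac{3\beta_0}{2\jxi}|G_\infty(\xi)|^2\log t+B_\infty(\xi)+\cO(\varepsilon^2t^{-\nu})
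\]
with $B_\infty$ real. Setting $\widehat W=e^{-iB_\infty}G_\infty$, we obtain
\[
 G(t,\xi)=e^{-i\frac{3\beta_0}2\jxi^{-1}|\widehat W(\xi)|^2\log t}\,\widehat W(\xi)+\cO(\varepsilon t^{-\nu}).
\]
Together with~\eqref{eq:asym} and $\|f(t)\|_X\lesssim\varepsilon t^\delta$, this proves~\eqref{eq:modscat}. For uniqueness, let $t\to\infty$ in~\eqref{eq:modscat} along the ray $x=-t\xi/\jxi$. This determines first $|\widehat W(\xi)|$ and then $\widehat W(\xi)$. \qed

\end{document}
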